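\documentclass[acmsmall,screen,nonacm]{acmart}
\usepackage{bm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hR}{{}^{*}\R}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\rado}{\exists^{\mathsf{rado}}}
\newcommand{\bx}{\bm{x}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bzeta}{\bm{\zeta}}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Rado Quantifiers in Linear Arithmetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend linear arithmetic by a quantifier that asserts partition regularity: however the integer or real vectors are colored with finitely many colors, a given formula has a solution in which prescribed vectors share a color. We prove that this quantifier can be eliminated effectively from Linear Integer Arithmetic, Linear Real Arithmetic, and Linear Integer Real Arithmetic, in every dimension. For existential formulas, partition regularity is decidable in polynomial space. The algorithm rests on a necessary and sufficient criterion that extends Rado's theorem of 1933 from scalar unknowns to vector unknowns with arbitrary matrix coefficients, and from equations to all formulas of these theories. We also prove that if some coloring has no monochromatic solution, then there is such a coloring computed by a finite automaton, in any prescribed base. As consequences, one can decide whether a definable graph has finite chromatic number, and whether two definable relations can be separated by a Boolean combination of arbitrary unary predicates. Colorings and separators can be computed whenever they exist.
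\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Much of automated verification consists of translating a question about programs into Linear Integer Arithmetic (LIA), Linear Real Arithmetic (LRA), or Linear Integer Real Arithmetic (LIRA). Questions that quantify over infinite objects have no obvious translation. Bergstr\"a{\ss}er, Ganardi, Lin, and Zetzsche~\cite{BGLZ} gave an efficient one for the \emph{Ramsey quantifier}, which states that a definable graph has an infinite clique. They derived optimal algorithms for the well-foundedness of transitive relations and for monadic decomposability.

An infinite clique is the simplest reason why a graph cannot be colored with finitely many colors, but it is not the only one. The shift graph has the vertices $(a,b)\in\Z^2$ with $a<b$ and joins $(a,b)$ to $(b,c)$. It has no triangle, and yet it needs infinitely many colors~\cite{EH}. The classical theorems of Ramsey theory are statements about all finite colorings. So is the assertion that no finite set of unary predicates suffices for a given task. We show that in linear arithmetic these statements can be decided too.

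\subsubsection*{SMT with Rado quantifiers}
Let $\bx_1,\dots,\bx_k$ be vectors of $d$ variables over the domain $D$, which is $\Z$ or $\R$, and let $\sim$ be an equivalence relation on their indices. The formula
\[
\rado_\sim\,\bx_1,\dots,\bx_k\colon\varphi(\bx_1,\dots,\bx_k,\bz)
\]
states that for every coloring $\chi$ of $D^d$ with finitely many colors, $\varphi$ has a solution with $\chi(\bx_i)=\chi(\bx_j)$ for all $i\sim j$. We omit $\sim$ when all indices are equivalent. For example, Schur's theorem is the LIA sentence
\[
\rado x_1,x_2,x_3\colon x_1>0\wedge x_2>0\wedge x_1+x_2=x_3 .
\]
Each instance of the theorems of van der Waerden, Gallai, and Folkman is a sentence of the same form. The vectors may share coordinates, so colorings of pairs and tuples are covered, and with them each instance of the finite Ramsey theorem.

For $d=1$, the theory is classical. Rado~\cite{Rado33} characterized the partition regular systems of linear equations by his \emph{columns condition}, and Hindman and Leader~\cite{HL} treated systems of inequalities. Rado's theorem has been extended to subrings of $\mathbb{C}$~\cite{Rado43}, to abelian groups~\cite{Deuber75}, and to modules over commutative rings~\cite{BK}; see~\cite{LR} for inhomogeneous systems. In all these results the coefficients commute. For vector unknowns, the coefficients are matrices. Bergelson, Johnson, and Moreira~\cite{BJM} give sufficient conditions for coefficients that are endomorphisms. We know of no earlier necessary and sufficient condition, or decision procedure, even for a single equation $A_1\bx_1+\dots+A_k\bx_k=\bm0$ over $\Z^d$.

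\subsubsection*{Monadic separability}
A relation is monadically decomposable if it is a Boolean combination of unary predicates~\cite{VBNB}. More generally, two relations are \emph{monadically separable} if some such combination contains the first and avoids the second. Decomposability reduces to the absence of infinite cliques~\cite{BGLZ}, whereas separability corresponds to colorability~\cite{BFM}.

The answer depends on the predicates allowed. With LIA-definable predicates, separability of LIA relations is decidable~\cite{CG,CKZ}. But such predicates cannot separate $y=2x$ from $y=x$ on the positive integers, while the parity of $\lfloor\log_2x\rfloor$ does. Barcel\'o, Figueira, and Morvan~\cite{BFM} study separation by predicates that are recognized by finite automata. For automatic relations, they prove that it is undecidable when the number of colors is fixed, and they conjecture undecidability when it is not.

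\subsubsection*{Contributions}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\varphi(\bx_1,\dots,\bx_k,\bz)$ be a formula of LIA, LRA, or LIRA, and let $\psi(\bz)$ be the formula $\rado_\sim\bx_1,\dots,\bx_k\colon\varphi$.
\begin{enumerate}
\item One can compute an existential formula of the same theory that is equivalent to $\psi$. If $\varphi$ is existential, this takes exponential time.
\item If $\varphi$ is existential and $\bz$ is empty, then the truth of $\psi$ can be decided in $\PSPACE$.
\item If $\bz$ is empty and $\psi$ is false, then for every base $p\ge2$ one can compute a $p$-automatic coloring that refutes $\psi$.
\end{enumerate}
\end{theorem}

Thus Rado quantifiers can be nested freely with first-order and Ramsey quantifiers, and the resulting logics are decidable.

\paragraph{Key ingredients}
We look for solutions of the form
\begin{equation}\label{eq:form}
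\bx_i=\ba_i+y_1w_i(1)+\dots+y_Tw_i(T),\qquad y_1\gg y_2\gg\dots\gg y_T>0,
\end{equation}
and view the vectors $w_i(1),\dots,w_i(T)\in\Q^d$ as the letters of a word. A letter is a \emph{pivot} if it is not in the span of the earlier letters. Our criterion says that a formula is partition regular exactly when it has solutions of this form in which equivalent indices have the same constant $\ba_i$ and the same sequence of pivots. Over the reals, one also records which pivots come with a small $y_t$. The pivots may sit at different positions in different words. For $d=1$ a word has at most one pivot, and we recover Rado's condition.

Sufficiency follows from a Ramsey theorem over $\Q$: the scales $y_t$ can be chosen so that colors depend only on pivots. For $d=1$ this is essentially Deuber's theorem~\cite{Deuber73}. Its counterpart over finite fields is the Graham--Leeb--Rothschild theorem~\cite{GLR}, and our induction is modeled on Spencer's proof of that theorem~\cite{Spencer}.

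For necessity, we take an ultrafilter limit of monochromatic solutions and split it by orders of magnitude, as is done for scalar unknowns in~\cite{DL}. The new difficulty is that magnitudes determine a pivot only up to scaling and modulo the earlier pivots, while the criterion needs the pivot itself. We recover it from the digits of a vector \emph{above} a given magnitude, read modulo all integers. Colorings by residues on a circle are a familiar tool for inhomogeneous equations~\cite{Rado33,Straus}. We apply them at a scale that depends on the vector being colored. Finite automata can compute all the colorings involved, which gives part~(3) of Theorem~\ref{thm:main}.

\paragraph{Applications}
We obtain a columns condition for matrix equations, an algorithm for finite colorability of definable graphs, and an algorithm for monadic separability. For relations definable in linear arithmetic, automatic predicates separate everything that arbitrary predicates do.

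\section{More Detailed Examples}\label{sec:examples}

The examples in this section use the criterion informally. It is stated precisely in Theorem~\ref{thm:criterion}.

\paragraph{A partition regular pattern}
Every coloring of $\Z^2$ has a monochromatic triple
\[
\bx_1=(a,b),\qquad\bx_2=(b,c),\qquad\bx_3=(a-c,\,b-c)\qquad\text{with }a>b>c>0 .
\]
To see this, put $(a,b,c)=(y_1,y_2,y_3)$. The three words are
\[
w_1=(1,0)\,(0,1)\,(0,0),\qquad w_2=(0,0)\,(1,0)\,(0,1),\qquad w_3=(1,0)\,(0,1)\,(-1,-1),
\]
and each has the pivots $(1,0),(0,1)$. A short calculation shows that three nonzero vectors of this shape never lie on one line through the origin. So the example cannot be obtained by applying Rado's theorem along a line.

\paragraph{A pattern that is not partition regular}
Now let $\bx_3=(a-b,\,b-c)$, so that $\bx_1=\bx_2+\bx_3$, and ask for nonzero vectors. Suppose there are words with a common sequence of pivots, starting with $v$, whose letters follow the pattern at each position. At the first position with a nonzero letter, each letter is $\bm0$ or $v$. This leaves two cases.

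If the letters are $(v,v,\bm0)$, then $v$ is a multiple of $(1,1)$. As long as $w_3$ has the letter $\bm0$, the other letters are multiples of $v$. When $w_3$ reaches its pivot $v$, we have $a-b=b-c\ne0$. Then both $w_1$ and $w_2$ reach their second pivot, but these letters differ by $v$.

If the letters are $(v,\bm0,v)$, then $v$ is a multiple of $(1,0)$. As long as $w_2$ has the letter $\bm0$, the other letters are multiples of $v$. When $w_2$ reaches its pivot $v$, both $w_1$ and $w_3$ reach their second pivot, and again these differ by $v$.

Hence some coloring of $\Z^2\setminus\{\bm0\}$ avoids the pattern. In both cases the second pivots agree modulo the first, which shows why the exact pivots matter.

\paragraph{Removing a Rado quantifier}
In LIA, the formula
\[
\rado x_1,x_2,x_3\colon x_1>0\wedge x_2>0\wedge x_3>0\wedge 3x_1+x_2-x_3=z
\]
is equivalent to $z\equiv0\pmod 3$. The words $w_1=(0,1)$, $w_2=(1,0)$, and $w_3=(1,3)$, whose letters are now numbers, all have the pivot $1$. They make the $x_i$ positive and contribute nothing to the equation. What remains is the condition $3a+a-a=z$ on the common constant $a$.

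\section{Preliminaries}\label{sec:prelim}

We write $[k]$ for $\{1,\dots,k\}$. A \emph{coloring} of a set is a map from it to a finite set. The \emph{product} of several colorings records all their colors. A linear form is \emph{integer} or \emph{rational} if its coefficients are.

\subsection*{Linear arithmetics}
LIA and LRA are the first-order theories of $\langle\Z;+,<,0,1\rangle$ and $\langle\R;+,<,0,1\rangle$. We allow congruences in LIA formulas. LIRA extends LRA by the function $\lfloor\cdot\rfloor$. In each of the three theories, every formula is effectively equivalent to an existential one, and satisfiability of existential formulas is in $\NP$; see~\cite[Section~3]{BGLZ} and~\cite{Weis}.

\subsection*{Automatic relations}
Fix a base $p\ge2$. A relation over $\Z$ (over $\R$) is \emph{automatic} if the base-$p$ expansions of its tuples form a regular ($\omega$-regular) language. The expansions are read synchronously from the most significant digit, with negative numbers in $p$'s complement. Automatic relations include those definable in LIA (in LIRA). They are effectively closed under first-order operations, and their emptiness is decidable~\cite{BHMV,BJW}. A nonempty automatic relation over $\R$ contains a rational tuple, because a nonempty $\omega$-regular language contains an ultimately periodic word.

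For all integers $j$ and $m\ge1$, the relations
\begin{equation}\label{eq:aut}
\{p^\nu\mid \nu\equiv j \pmod m\}\qquad\text{and}\qquad\{(u,p^\nu)\mid\lfloor u/p^\nu\rfloor\equiv j\pmod m\}
\end{equation}
are automatic. Here $\nu$ ranges over the nonnegative integers for the domain $\Z$ and over all integers for $\R$. For the first relation, an automaton counts positions modulo $m$. For the second, it evaluates the digits of $u$ down to position $\nu$ modulo $m$, using the expansion that does not end in $(p-1)^\omega$.

A coloring of $D^d$ is \emph{automatic} if its color classes are. It is \emph{automatic with parameters} if each class is obtained from an automatic relation by fixing some arguments to elements of $D$. Both kinds are closed under products.

\subsection*{Rado quantifier}
Fix $d,k\ge1$ and an equivalence relation $\sim$ on $[k]$. A tuple $\bx=(\bx_1,\dots,\bx_k)\in(D^d)^k$ is \emph{monochromatic} for a coloring $\chi$ of $D^d$ if $\chi(\bx_i)=\chi(\bx_j)$ for all $i\sim j$. It is \emph{diagonal} if $\bx_i=\bx_j$ for all $i\sim j$. A subset of $(D^d)^k$ is \emph{partition regular} if it contains a monochromatic tuple for every coloring. A valuation $\bc$ of $\bz$ satisfies $\rado_\sim\bx\colon\varphi(\bx,\bz)$ if the set defined by $\varphi(\bx,\bc)$ is partition regular.

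We use two simple observations. First, a finite union is partition regular if and only if one of its members is: if each member is refuted by a coloring, their product refutes the union. Second, existential quantifiers in $\varphi$ can be absorbed into the Rado quantifier. Make each quantified variable the first coordinate of a new vector, and put this vector in a class of its own.

\subsection*{Two theorems of Ramsey theory}
Both of the following can be found in~\cite{GRS}. The first is usually stated for $\Z^m$, and our form follows by scaling and compactness. The second follows by applying the product Ramsey theorem once for each pair of sizes.

\begin{theorem}[Gallai]\label{thm:gallai}
For every finite $H\subseteq\Q^m$ and every $r$, there is a finite set $P\subseteq\Q^m\times\Q_{>0}$ such that each coloring of $\Q^m$ with $r$ colors is constant on $g+\delta H$ for some $(g,\delta)\in P$.
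\end{theorem}

\begin{theorem}[Product Ramsey theorem]\label{thm:ramsey}
For all $d,T,r$ there is an $N\ge T$ with the following property. Color with $r$ colors the pairs $(A,B)$ of sets $A\subseteq[N]$ and $B\subseteq[2N]\setminus[N]$ that have at most $d$ elements each. Then there are $T$-element sets $A^*\subseteq[N]$ and $B^*\subseteq[2N]\setminus[N]$ such that, for $A\subseteq A^*$ and $B\subseteq B^*$, the color of $(A,B)$ depends only on $|A|$ and $|B|$.
\end{theorem}

\section{Partition regularity in terms of schemes}\label{sec:schemes}

In this section we state the criterion for LIA and LRA and show how to test it. Let $\varphi(\bx,\bz)$ be quantifier-free. We write it as a Boolean combination of atoms
\begin{equation}\label{eq:atom}
f_j(\bx)+h_j(\bz)>0,\qquad j\in[n],
\end{equation}
where $f_j$ is an integer linear form and $h_j$ is an affine function with integer coefficients. In LIA there may also be congruences, whose moduli all divide some $M\ge1$.

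\subsection*{Words, pivots, and profiles}
A \emph{word} is a sequence $w(1),\dots,w(T)$ of vectors, its \emph{letters}, together with a \emph{cut} $S\in\{0,\dots,T\}$. The positions $t\le S$ are \emph{large} and the others are \emph{small}. They correspond to $y_t\gg1$ and $y_t\ll1$ in~\eqref{eq:form}. In a word over $\Q^d$, the letter $w(t)$ is a \emph{pivot} if it is not in the span of $w(1),\dots,w(t-1)$. In particular, $\bm0$ is never a pivot. The \emph{signature} of $w$ consists of the sequence of pivots at large positions and the sequence of pivots at small positions. Deleting letters that are not pivots leaves the signature unchanged.

A \emph{scheme} is a tuple $\bw=(w_1,\dots,w_k)$ of words over $\Q^d$, with a common length and cut, such that $w_i$ and $w_j$ have the same signature whenever $i\sim j$. We call $\bw(t)=(w_1(t),\dots,w_k(t))$ its $t$-th \emph{column}. Every scheme is \emph{admissible} for LRA. A scheme is admissible for LIA if it has no small positions.

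Let $\tau_j^\infty\in\{-1,0,1\}$ be the sign of the first nonzero value $f_j(\bw(t))$ at a large position, or $0$ if there is none. Define $\tau_j^\varepsilon$ in the same way for the small positions. The \emph{profile} of $\bw$ is $\tau=(\tau_j^\infty,\tau_j^\varepsilon)_{j\in[n]}$. We obtain the formula $\varphi_\tau(\bx,\bz)$ from $\varphi$ by keeping the congruences and replacing the atom~\eqref{eq:atom} with
\[
\begin{cases}
\text{true}&\text{if }\tau_j^\infty=1,\\
\text{false}&\text{if }\tau_j^\infty=-1,\\
f_j(\bx)+h_j(\bz)\ge0&\text{if }\tau_j^\infty=0\text{ and }\tau_j^\varepsilon=1,\\
f_j(\bx)+h_j(\bz)>0&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{thm:criterion}
Let $\varphi(\bx,\bz)$ be a quantifier-free formula of LIA or LRA, let $\bc$ be a valuation of $\bz$, and let $p\ge2$. The following are equivalent.
\begin{enumerate}
\item The set defined by $\varphi(\bx,\bc)$ is partition regular.
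\item This set contains a monochromatic tuple for every coloring that is automatic with parameters in base $p$.
\item There are an admissible scheme, with profile $\tau$, and a diagonal tuple $\ba\in(D^d)^k$ such that $\varphi_\tau(\ba,\bc)$ holds.
\end{enumerate}
\end{theorem}

Clearly (1) implies (2). Section~\ref{sec:suff} proves that (3) implies (1), and Section~\ref{sec:nec} proves that (2) implies (3).

\subsection*{From real letters to rational letters}
Membership in the span of unknown vectors is a nonlinear condition, so a search for schemes leads to polynomial equations over $\Q$. The next lemma allows us to solve them over $\R$ instead.

A \emph{weak scheme} is a tuple of $k$ words over $\R^d$, with a common length and cut, in which some positions of each word are \emph{marked} such that the following hold.
\begin{itemize}
\item[(W1)] If $t$ is unmarked in $w_i$, then every rational linear form that vanishes on $w_i(1),\dots,w_i(t-1)$ also vanishes on $w_i(t)$.
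\item[(W2)] If $i\sim j$, then $w_i$ and $w_j$ have the same sequence of letters at marked large positions, and the same sequence at marked small positions.
\end{itemize}
The profile of a weak scheme is defined as before.

\begin{lemma}\label{lem:rational}
For every weak scheme there is a scheme of length at most $kd+2n$ with the same profile. If the weak scheme has no small positions, then neither has the scheme.
\end{lemma}

\begin{proof}
Let $V\subseteq\R$ be the $\Q$-span of all entries of all letters. It has finite dimension. By sending a basis of $V$ to close enough rationals, we find a $\Q$-linear map $\theta_1\colon V\to\Q$ that preserves the signs of the finitely many numbers $f_j(\bw(t))$. Choose further maps $\theta_2,\dots,\theta_s$ so that $\theta_1,\dots,\theta_s$ span the dual space of $V$. Replace every letter $v$ by the block of letters $\theta_1(v),\dots,\theta_s(v)$, where the maps act on each coordinate. The new cut lies after the blocks of the large positions.

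Rational linear forms commute with the $\theta_l$. Hence such a form vanishes on a letter, or on a column, if and only if it vanishes on the whole corresponding block. Together with the choice of $\theta_1$, this shows that the profile is preserved. By (W1), it also shows that the block of an unmarked letter lies in the span of the earlier blocks, so it contains no pivot. After deleting these blocks from each word, the words with equivalent indices coincide by (W2). Thus we have a scheme.

Finally, keep only the columns that contain a pivot of some word, and for each $j$ the first large and the first small column on which $f_j$ is nonzero. This leaves at most $kd+2n$ columns and changes neither the signatures nor the profile.
\end{proof}

\begin{lemma}\label{lem:test}
Given $d$, $\sim$, the forms $f_1,\dots,f_n$, and $\tau$, one can decide in $\PSPACE$ whether some admissible scheme has the profile $\tau$.
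\end{lemma}

\begin{proof}
Run through all lengths $T\le kd+2n$, all cuts (only $S=T$ for LIA), and all markings. For each choice, ask whether there are real letters such that (W2) holds, the profile is $\tau$, and each unmarked letter is a real linear combination of the earlier letters of its word. This is a sentence of polynomial size in the existential theory of the reals, which is in $\PSPACE$~\cite{Canny}.

A solution is a weak scheme, so Lemma~\ref{lem:rational} yields an admissible scheme with profile $\tau$. Conversely, a scheme becomes a weak scheme when its pivots are marked. By Lemma~\ref{lem:rational} we may take it to have length at most $kd+2n$, and then it is a solution.
\end{proof}

\section{Constructing monochromatic solutions}\label{sec:suff}

In this section we prove that (3) implies (1) in Theorem~\ref{thm:criterion}. We first make colors independent of the letters that are not pivots, and then independent of the positions of the pivots.

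\subsection*{Erasing letters}
For a word $w$ over $\Q^d$, let $w^\circ$ be the result of replacing every letter that is not a pivot by $\bm0$. We view a word of length $T$ as a $T\times d$ matrix whose rows are its letters. Thus a $T\times T$ matrix $G$ maps $w$ to a word $Gw$, and a row vector $g\in\Q^T$ maps it to the vector $gw\in\Q^d$. The cut plays no role in the next lemma.

\begin{lemma}\label{lem:erase}
Let $E$ be a finite set of words of length $T$ over $\Q^d$, and let $r\ge1$. There is a finite set $\G$ of lower triangular rational $T\times T$ matrices with positive diagonal such that, for every coloring $\kappa$ of $(\Q^d)^T$ with $r$ colors, some $G\in\G$ satisfies
\[
\kappa(Gw)=\kappa(Gw^\circ)\qquad\text{for all }w\in E .
\]
\end{lemma}

\begin{proof}
We use induction on $T$. The case $T=0$ is trivial, so let $T\ge1$. We write $(u,v)$ for the word $u$ followed by the letter $v$. Let $E'$ be the set of prefixes of length $T-1$ of words in $E$. Let $\Lambda$ consist of $\bm0$ and the last letters of words in $E$. Take $\G'$ from the induction hypothesis for $E'$ and $r^{|\Lambda|}$ colors, and put
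\[
W=\{G'w'\mid G'\in\G',\ w'\in E'\}.
\]
Consider $G'\in\G'$ and a word $(w',v)\in E$ whose last letter $v$ is not a pivot. Since $G'$ is invertible, $v$ lies in the span of the letters of $G'w'$. So we can choose $h\in\Q^{T-1}$ with $hG'w'=v$. Let $H$ consist of $\bm0$ and these finitely many vectors $h$. Take $P$ from Theorem~\ref{thm:gallai} for $H$ and $r^{|W|}$ colors. We let $\G$ be the set of matrices
\begin{equation}\label{eq:G}
G=\begin{pmatrix}G'&0\\ gG'&\delta\end{pmatrix}\qquad\text{with }G'\in\G'\text{ and }(g,\delta)\in P .
\end{equation}
Such a matrix maps $(w',v)$ to $(u,\,gu+\delta v)$, where $u=G'w'$.

Now let $\kappa$ be given. Color $g\in\Q^{T-1}$ by the tuple $(\kappa(u,gu))_{u\in W}$. Since $\bm0\in H$, there is $(g,\delta)\in P$ with
\begin{equation}\label{eq:gallai}
\kappa(u,(g+\delta h)u)=\kappa(u,gu)\qquad\text{for all }u\in W\text{ and }h\in H .
\end{equation}
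Next, color each word $u$ of length $T-1$ by the tuple $(\kappa(u,gu+\delta v))_{v\in\Lambda}$. The induction hypothesis gives $G'\in\G'$ such that $G'w'$ and $G'(w')^\circ$ have the same color for all $w'\in E'$. Define $G$ by~\eqref{eq:G}.

Let $w=(w',v)\in E$, and put $u=G'w'$ and $\tilde u=G'(w')^\circ$. If $v$ is a pivot, then
\[
\kappa(Gw)=\kappa(u,gu+\delta v)=\kappa(\tilde u,g\tilde u+\delta v)=\kappa(Gw^\circ).
\]
Otherwise $v=hu$ for some $h\in H$. Using~\eqref{eq:gallai} and then $\bm0\in\Lambda$, we get
\[
\kappa(Gw)=\kappa(u,(g+\delta h)u)=\kappa(u,gu)=\kappa(\tilde u,g\tilde u)=\kappa(Gw^\circ).\qedhere
\]
\end{proof}

\subsection*{Choosing the scales}

\begin{lemma}\label{lem:scales}
Let $\bw$ be a scheme with length $T$ and cut $S$, let $\chi$ be a coloring of $\Q^d$, and let $K\ge1$. There are positive rationals $y_1,\dots,y_T$ such that
\begin{enumerate}
\item $y_t\ge Ky_{t+1}$ for $t<T$, while $y_t\ge K$ for $t\le S$ and $y_t\le1/K$ for $t>S$, and
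\item the tuple $\sum_ty_t\bw(t)$ is monochromatic for $\chi$.
\end{enumerate}
If $S=T$, then the $y_t$ can be taken to be multiples of any given positive integer.
\end{lemma}

\begin{proof}
Let $\chi$ have $r$ colors, and take $N$ from Theorem~\ref{thm:ramsey} for $d$, $T$, and $(r+1)^k$ colors. Let $E$ be the set of words of length $2N$ that arise from some $w_i$ by inserting letters $\bm0$, so that the large positions of $w_i$ end up in $[N]$ and the small ones outside $[N]$. Take $\G$ from Lemma~\ref{lem:erase} for $E$ and $r$.

For an integer $L$, define the row vector $e$ by $e_t=L^{2(N-t)+1}$ for $t\in[2N]$. Then $e_N=L$ and $e_{N+1}=1/L$. For $G\in\G$, the entries of $\eta=eG$ satisfy $\eta_t=(G_{tt}+o(1))e_t$ as $L\to\infty$, since $G$ is lower triangular. As $\G$ is finite, we can fix $L$ so that for every $G\in\G$,
\[
\eta_t\ge K\eta_{t+1}>0\quad(t<2N),\qquad\eta_N\ge K,\qquad\eta_{N+1}\le1/K .
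\]
If $S=T$, the last inequality will not be used. In that case we multiply $e$ by a positive integer so that all entries of all $eG$ become multiples of the given integer.

Apply Lemma~\ref{lem:erase} to the coloring $\kappa(u)=\chi(eu)$. We obtain $G\in\G$ such that $\eta=eG$ satisfies
\begin{equation}\label{eq:erased}
\chi(\eta w)=\chi(\eta w^\circ)\qquad\text{for all }w\in E .
\end{equation}

We now color the pairs $(A,B)$ of Theorem~\ref{thm:ramsey} by $k$-tuples. Suppose $w_i$ has exactly $|A|$ large and $|B|$ small pivots. Then the $i$-th entry is $\chi(\eta u)$, where $u$ is the word of length $2N$ that carries the pivots of $w_i$, in order, at the positions $A\cup B$ and has $\bm0$ elsewhere. Otherwise the $i$-th entry is a dummy value. Take the resulting sets $A^*$ and $B^*$. Choose $S$ positions in $A^*$ and $T-S$ positions in $B^*$, and let $y_1,\dots,y_T$ be the entries of $\eta$ at these positions, in order. Then (1) holds.

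Spread each $w_i$ over the chosen positions to obtain a word $\hat w_i\in E$ with $\eta\hat w_i=\sum_ty_tw_i(t)$. Let $i\sim j$. The words $\hat w_i^\circ$ and $\hat w_j^\circ$ carry the same pivots, the same number of them in $A^*$ and the same number in $B^*$. Hence $\chi(\eta\hat w_i^\circ)=\chi(\eta\hat w_j^\circ)$, and~\eqref{eq:erased} gives (2).
\end{proof}

\subsection*{Satisfying the formula}
Let $\bw$, $\tau$, and $\ba$ be as in Theorem~\ref{thm:criterion}(3), and let $\chi$ be a coloring of $D^d$. If $D=\Z$, extend $\chi$ arbitrarily to $\Q^d$. Apply Lemma~\ref{lem:scales} to the coloring $v\mapsto(\chi(\ba_i+v))_{i\in[k]}$ and a large $K$, and put
\[
\bx=\ba+\sum_ty_t\bw(t).
\]
Since $\ba$ is diagonal, $\bx$ is monochromatic for $\chi$. In LIA, we choose the $y_t$ so that all entries of all $y_t\bw(t)$ are integer multiples of $M$. Then $\bx$ is integral and satisfies the same congruences as $\ba$.

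The left-hand side of the atom~\eqref{eq:atom} is
\[
\sum_{t\le S}y_tf_j(\bw(t))\;+\;\bigl(f_j(\ba)+h_j(\bc)\bigr)\;+\;\sum_{t>S}y_tf_j(\bw(t)).
\]
For $K$ large enough, depending only on $\varphi$, $\bw$, $\ba$, and $\bc$, this has the sign of its first nonzero term, counting the parenthesis as one term. So each atom has the truth value at $(\bx,\bc)$ that its replacement in $\varphi_\tau$ has at $(\ba,\bc)$. Hence $\varphi(\bx,\bc)$ holds, which proves (1).

\section{Extracting a scheme}\label{sec:nec}

In this section we prove that (2) implies (3) in Theorem~\ref{thm:criterion}. Let $\Omega$ be the set defined by $\varphi(\bx,\bc)$. Throughout the section, ``automatic'' means automatic with parameters.

\subsection*{A limit of monochromatic solutions}
For an automatic coloring $\chi$, let $\Omega_\chi$ be the set of tuples in $\Omega$ that are monochromatic for $\chi$. These sets are nonempty by assumption, and they are closed under finite intersections because we can take products. Fix an ultrafilter $\U$ on $\Omega$ that contains all of them.

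Let $\hR=\R^\Omega/\U$ be the ultrapower, an ordered field that contains $\R$. Let $\bxi=(\bxi_1,\dots,\bxi_k)$ be the element of $(\hR^d)^k$ represented by the identity map on $\Omega$. For a function $F$ on $D^d$, we write $F(\bxi_i)$ for the element represented by $\bx\mapsto F(\bx_i)$. By \L o\'s's theorem, $\varphi(\bxi,\bc)$ holds. By the choice of $\U$,
\begin{equation}\label{eq:indist}
\chi(\bxi_i)=\chi(\bxi_j)\qquad\text{for all automatic colorings $\chi$ and all }i\sim j .
\end{equation}

An element of $\hR$ is \emph{finite} if its absolute value is bounded by a real number. It is then infinitesimally close to a unique real, its \emph{standard part}. Two nonzero elements have the same \emph{magnitude} if both of their quotients are finite. Magnitudes are linearly ordered. Those above the magnitude of $1$ are \emph{infinite}, and those below it are \emph{infinitesimal}.

\subsection*{Coefficients}
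We want to speak of the coefficient of an element at a given magnitude, even if the element is much larger. The coefficient has to be linear in the element, and it has to be determined by automatic colorings.

Let $\Sigma$ be the group of homomorphisms from $\Q$ to $\R/\Z$. It is a closed subgroup of $(\R/\Z)^\Q$, hence compact. It is also a $\Q$-vector space, where $q\sigma$ is the map $q'\mapsto\sigma(qq')$. The map
\[
\beta\colon\R\to\Sigma,\qquad\beta(s)=(qs\bmod1)_{q\in\Q},
\]
is continuous, injective, and $\Q$-linear. Choose a $\Q$-linear map $\pi\colon\Sigma\to\R$ with $\pi\circ\beta=\mathrm{id}$. For $u\in\hR$, represented by a function on $\Omega$, define
\[
C(u)=\pi\Bigl(\lim_{\U}\beta(u(\bx))\Bigr).
\]
The limit exists by compactness. The map $C\colon\hR\to\R$ is additive and therefore $\Q$-linear. Since $\beta$ is continuous, $C$ maps every finite element to its standard part. We apply $C$ to vectors coordinatewise.

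Call $F\colon D^d\to\R$ \emph{tame} if the coloring $v\mapsto\lfloor qF(v)\rfloor\bmod m$ is automatic for all $q\in\Q$ and $m\ge1$.

\begin{lemma}\label{lem:tame}
If $F$ is tame and $i\sim j$, then $C(F(\bxi_i))=C(F(\bxi_j))$.
\end{lemma}

\begin{proof}
Let $q\in\Q$. The color $\lfloor mqF(v)\rfloor\bmod m$ confines $qF(v)\bmod1$ to an arc of length $1/m$. By~\eqref{eq:indist}, the limits of $qF(\bx_i)$ and $qF(\bx_j)$ in $\R/\Z$ are therefore at distance at most $1/m$, for every $m$. So $\beta(F(\bx_i))$ and $\beta(F(\bx_j))$ have the same limit.
\end{proof}

Every magnitude $\gamma$ contains a power $p^\nu$, where $\nu$ is an integer of $\hR$. For instance, one can take $\nu=\lfloor\log_p|u|\rfloor$ for any $u$ of magnitude $\gamma$. Define
\begin{equation}\label{eq:coeff}
C_\gamma(u)=p^{\lfloor C(\nu)\rfloor}\cdot C(u/p^\nu).
\end{equation}
This does not depend on the choice of $\nu$. Indeed, any other choice has the form $\nu+m$ with $m\in\Z$, which multiplies the first factor by $p^m$ and the second by $p^{-m}$. The map $C_\gamma$ is $\Q$-linear, and it has two further properties that follow from taking standard parts.
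\begin{itemize}
\item[(C1)] If $u$ is zero or has magnitude below $\gamma$, then $C_\gamma(u)=0$.
\item[(C2)] If $u$ has magnitude $\gamma$, then $C_\gamma(u)$ is nonzero and has the sign of $u$.
\end{itemize}

\begin{lemma}\label{lem:invariant}
Let $i\sim j$, let $a\in D^d$, and let $\ell$ be a rational linear form on $\R^d$. Suppose that $\ell(\bxi_i-a)$ and $\ell(\bxi_j-a)$ are nonzero, with magnitudes $\gamma$ and $\gamma'$. Then $C_\gamma(\bxi_i-a)=C_{\gamma'}(\bxi_j-a)$.
\end{lemma}

\begin{proof}
After scaling, $\ell$ is an integer form. For $v\in D^d$, let
\[
\nu(v)=\lfloor\log_p|\ell(v-a)|\rfloor\qquad\text{and}\qquad F(v)=(v-a)/p^{\nu(v)},
\]
where we put $\nu(v)=0$ if $\ell(v-a)=0$. By~\eqref{eq:coeff}, we have $C_\gamma(\bxi_i-a)=p^{\lfloor C(\nu(\bxi_i))\rfloor}C(F(\bxi_i))$, and likewise for $j$. By Lemma~\ref{lem:tame}, it suffices to show that $\nu$ and the coordinates of $F$ are tame.

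The number $p^{\nu(v)}$ is first-order definable from $v$ and $a$, as the largest power of $p$ that is at most $|\ell(v-a)|$. Let $q=q_1/q_2$ with integers $q_1$ and $q_2>0$. Then $\lfloor q\nu(v)\rfloor\bmod m$ is determined by $\nu(v)\bmod mq_2$, which is automatic by the first relation in~\eqref{eq:aut}. For a coordinate $u$ of $v-a$, the value $\lfloor qu/p^{\nu(v)}\rfloor\bmod m$ is determined by $\lfloor q_1u/p^{\nu(v)}\rfloor\bmod mq_2$, which is automatic by the second relation.
\end{proof}

\subsection*{The constant term}

\begin{lemma}\label{lem:constant}
There is a diagonal tuple $\ba\in(D^d)^k$ such that $\bzeta=\bxi-\ba$ has the following properties. In LRA, no rational linear combination of the entries of $\bzeta$ has the magnitude of $1$. In LIA, every nonzero such combination is infinite, and $\bxi\equiv\ba\pmod M$.
\end{lemma}

\begin{proof}
In LRA, let $\ba=C(\bxi)$. The coordinate functions are tame, because the colorings in question are LIRA-definable. So $\ba$ is diagonal by Lemma~\ref{lem:tame}. The map $C$ vanishes on the entries of $\bzeta$ and hence on their rational combinations. But it does not vanish on any element with the magnitude of $1$.

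In LIA, the integer linear forms $f$ for which $f(\bxi)$ is finite form a finitely generated group. Let $g_1,\dots,g_s$ generate it. Each $g_l(\bxi)$ is an ordinary integer. By~\eqref{eq:indist}, applied to the residues modulo $M$, there is a diagonal integer tuple $\bm b$ with $\bxi\equiv\bm b\pmod M$. Consider the linear system
\[
g_l(\bm b+M\bm u)=g_l(\bxi),\qquad l\in[s],
\]
for an unknown diagonal tuple $\bm u$. For every $q\ge1$, the residues of $\bxi$ modulo $Mq$ are also diagonal. Hence some diagonal $\bm u$ satisfies $\bxi\equiv\bm b+M\bm u\pmod{Mq}$, and the system is solvable modulo $q$. By the Smith normal form, an integer linear system that is solvable modulo every $q$ has an integer solution. Take such a solution and let $\ba=\bm b+M\bm u$. For every integer form $f$, the element $f(\bzeta)$ is zero if $f(\bxi)$ is finite, and infinite otherwise.
\end{proof}

\subsection*{Construction of the scheme}
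Fix $\ba$ and $\bzeta$ as in Lemma~\ref{lem:constant}. Elements of distinct magnitudes are linearly independent over $\Q$. So only finitely many magnitudes $\gamma_1>\dots>\gamma_T$ occur in the $\Q$-span of the entries of $\bzeta$. Let the first $S$ of them be the infinite ones. The others are infinitesimal, and in LIA we have $S=T$. Define words over $\R^d$ with cut $S$ by
\[
w_i(t)=C_{\gamma_t}(\bzeta_i).
\]
Mark the position $t$ in $w_i$ if $\ell(\bzeta_i)$ has magnitude $\gamma_t$ for some rational linear form $\ell$. We claim that this gives a weak scheme.

For (W1), let $t$ be unmarked in $w_i$, and let the rational form $\ell$ vanish on $w_i(1),\dots,w_i(t-1)$. By linearity, $\ell(w_i(s))=C_{\gamma_s}(\ell(\bzeta_i))$ for all $s$. By (C2), the magnitude of $\ell(\bzeta_i)$ is none of $\gamma_1,\dots,\gamma_{t-1}$. It is not $\gamma_t$ either, since $t$ is unmarked. So $\ell(w_i(t))=0$ by (C1).

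For (W2), let $i\sim j$, so that $\ba_i=\ba_j$. For rational forms $\ell,\ell'$ and an integer $m\ge0$, each of the conditions
\[
|\ell(v-\ba_i)|\le m\,|\ell'(v-\ba_i)|\qquad\text{and}\qquad|\ell(v-\ba_i)|\le m
\]
defines an automatic coloring of the vectors $v$ with two colors. By~\eqref{eq:indist}, it holds for $\bxi_i$ if and only if it holds for $\bxi_j$. In particular, $\ell(\bzeta_i)$ is nonzero if and only if $\ell(\bzeta_j)$ is. Moreover, sending the magnitude of $\ell(\bzeta_i)$ to the magnitude of $\ell(\bzeta_j)$ is a well-defined, order-preserving bijection between the marked positions of $w_i$ and those of $w_j$. It maps large positions to large ones and small positions to small ones. Corresponding letters are equal by Lemma~\ref{lem:invariant}. This proves the claim.

Let $\tau$ be the profile of this weak scheme. By Lemma~\ref{lem:rational}, it is the profile of an admissible scheme. It remains to check $\varphi_\tau(\ba,\bc)$. We have $f_j(\bw(t))=C_{\gamma_t}(f_j(\bzeta))$ and
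\[
f_j(\bxi)+h_j(\bc)=f_j(\bzeta)+\bigl(f_j(\ba)+h_j(\bc)\bigr).
\]
If $f_j(\bzeta)$ is infinite, then by (C1) and (C2) its sign is $\tau_j^\infty$, and this is the sign of the whole sum. Otherwise $\tau_j^\infty=0$, and $f_j(\bzeta)$ is zero or infinitesimal with sign $\tau_j^\varepsilon$. The sum then has the sign of the real number in parentheses if this number is nonzero, and the sign $\tau_j^\varepsilon$ if it is zero. In all cases the atom has the truth value at $(\bxi,\bc)$ that its replacement has at $(\ba,\bc)$. The same is true for the congruences, as $\bxi\equiv\ba\pmod M$. Since $\varphi(\bxi,\bc)$ holds, so does $\varphi_\tau(\ba,\bc)$. This completes the proof of Theorem~\ref{thm:criterion}.

\section{Eliminating Rado quantifiers}\label{sec:elim}

We now prove Theorem~\ref{thm:main}. We may assume that $\varphi$ is existential.

\subsection*{Presburger arithmetic and Linear Real Arithmetic}
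After absorbing the existential quantifiers, $\varphi$ is quantifier-free. By Theorem~\ref{thm:criterion}, the formula $\psi(\bz)$ is equivalent to
\begin{equation}\label{eq:elim}
\bigvee_\tau\ \exists\ba\colon\varphi_\tau(\ba,\bz)\wedge\bigwedge_{i\sim j}\ba_i=\ba_j ,
\end{equation}
where $\tau$ ranges over the profiles of admissible schemes. There are at most $9^n$ candidates for $\tau$, and Lemma~\ref{lem:test} tests each of them in polynomial space. This proves part~(1). If $\bz$ is empty, we go through the candidates one at a time and decide each disjunct of~\eqref{eq:elim} with an $\NP$ procedure. This proves part~(2).

For part~(3), suppose $\psi$ is a false sentence. By Theorem~\ref{thm:criterion}, it is refuted by a coloring that is automatic with parameters. Over $\Z$, the parameters can be built into the automata. Over $\R$, consider all parameter values for which the same automata define a coloring that refutes $\psi$. They form a nonempty automatic relation, which contains a rational tuple, and rational parameters can again be built into the automata. So an automatic coloring refutes $\psi$. Whether given automata define such a coloring is a first-order property of automatic relations, hence decidable. We therefore find one by enumeration.

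\subsection*{Linear Integer Real Arithmetic}
Split every variable into its integer part and its fractional part. By the decomposition lemma of~\cite[Section~3]{BGLZ}, one can rewrite $\varphi$ in polynomial time as an existentially quantified Boolean combination of LIA formulas and LRA formulas. Going through the truth assignments of the atoms, we obtain a disjunction of exponentially many formulas of polynomial size, each of the form
\[
\alpha(\bx^{\mathrm{int}},\bz^{\mathrm{int}})\wedge\alpha'(\bx^{\mathrm{real}},\bz^{\mathrm{real}}).
\]
Here $\alpha$ is an existential LIA formula, and $\alpha'$ is an existential LRA formula that confines the fractional parts to $[0,1)$. Colorings of $\R^d$ correspond to colorings of $\Z^d\times[0,1)^d$, and these extend to $\Z^d\times\R^d$. The Rado quantifier distributes over the disjunction. By the following standard product argument, it distributes over the conjunction as well.

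\begin{lemma}\label{lem:product}
Let $\Omega\subseteq(\Z^d)^k$ and $\Omega'\subseteq(\R^d)^k$. Then $\Omega\times\Omega'$, viewed as a subset of $(\Z^d\times\R^d)^k$, is partition regular if and only if $\Omega$ and $\Omega'$ are.
\end{lemma}

\begin{proof}
A coloring that refutes one factor refutes the product. Conversely, let both factors be partition regular, and let $\chi$ color $\Z^d\times\R^d$ with $r$ colors. By compactness, there is a finite set $X\subseteq\Z^d$ such that every coloring of $X$ with $r^k$ colors has a monochromatic tuple in $\Omega\cap X^k$. Choose $\bm v\in\Omega'$ that is monochromatic for $v\mapsto(\chi(u,v))_{u\in X}$. Then choose $\bm u\in\Omega\cap X^k$ that is monochromatic for $u\mapsto(\chi(u,\bm v_l))_{l\in[k]}$. For $i\sim j$ we get $\chi(\bm u_i,\bm v_i)=\chi(\bm u_j,\bm v_i)=\chi(\bm u_j,\bm v_j)$.
\end{proof}

We eliminate the quantifier from each $\alpha$ and each $\alpha'$ by~\eqref{eq:elim}, and substitute $\lfloor\bz\rfloor$ for $\bz^{\mathrm{int}}$ and $\bz-\lfloor\bz\rfloor$ for $\bz^{\mathrm{real}}$. This gives part~(1). Treating the disjuncts one at a time gives part~(2). If $\psi$ is a false sentence, then in each disjunct $\alpha$ or $\alpha'$ is refuted by an automatic coloring. Apply these colorings to the integer or fractional part of a vector, as appropriate. Their product is an automatic coloring of $\R^d$ that refutes $\psi$. This gives part~(3) and completes the proof of Theorem~\ref{thm:main}.

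\section{Applications}\label{sec:applications}

\subsection*{Rado's theorem for matrix coefficients}
For homogeneous equations, the criterion takes the form of a columns condition.

\begin{corollary}\label{cor:rado}
Let $A_1,\dots,A_k\in\Q^{m\times d}$, and let $D$ be $\Z$, $\Q$, or $\R$. The following are equivalent, and they can be decided in $\PSPACE$.
\begin{enumerate}
\item Every coloring of $D^d\setminus\{\bm0\}$ has a monochromatic solution of $A_1\bx_1+\dots+A_k\bx_k=\bm0$.
\item There are $s\ge1$ linearly independent vectors $v_1,\dots,v_s\in\Q^d$ and sets $I_1,\dots,I_T\subseteq[k]$, with each $i\in[k]$ in exactly $s$ of the sets, such that for every $t\in[T]$,
\[
\sum_{i\in I_t}A_iv_{n_i(t)+1}\ \in\ \sum_{i\notin I_t}A_i\spn(v_1,\dots,v_{n_i(t)}).
\]
Here $n_i(t)$ is the number of $t'<t$ with $i\in I_{t'}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let all indices be equivalent. Condition~(2) says that there is a scheme without small positions, with the pivots $v_1,\dots,v_s$, all of whose columns solve the equation. The set $I_t$ lists the words that have a pivot at position $t$.

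Let $\varphi$ state the equation together with $\bx_i\ne\bm0$ for all $i$. Given such a scheme, Theorem~\ref{thm:criterion} with $\ba=\bm0$ shows that $\varphi$ is partition regular over $\Z$. It is then partition regular over $\Q$ and $\R$ as well.

Conversely, (1) for any of the three domains implies (1) for $\R$. Take a scheme and a tuple $\ba$ from Theorem~\ref{thm:criterion} for LRA. Each row $f(\bx)=0$ of the equation is written as $\neg(f>0)\wedge\neg(-f>0)$. In $\varphi_\tau$ this can hold only if $f(\ba)=0$ and both profile entries of $f$ are $0$. So $\ba$ and all columns solve the equation. If the scheme has a pivot, we move its cut to the end and obtain (2). Otherwise all letters are $\bm0$, and $\varphi_\tau$ forces $\ba\ne\bm0$. Then $A_1+\dots+A_k$ has a nonzero real kernel vector, hence a rational one $v_1$, and (2) holds with $s=T=1$.

The complexity bound follows from Theorem~\ref{thm:main}.
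\end{proof}

For $d=1$ we have $s=1$, the sets $I_t$ partition $[k]$, and (2) is Rado's columns condition. The first example of Section~\ref{sec:examples} shows that $s=1$ does not suffice for $d=2$.

\subsection*{Coloring definable graphs}
A graph on $D^d$ with edge formula $\varphi(\bx_1,\bx_2)$ has no finite proper coloring exactly when $\rado\bx_1,\bx_2\colon\varphi$ holds. The same applies to uniform hypergraphs, where no edge may be monochromatic.

\begin{corollary}
It is decidable whether a graph or uniform hypergraph defined in LIA, LRA, or LIRA has finite chromatic number. For existential edge formulas the problem is in $\PSPACE$. If the chromatic number is finite, one can compute an automatic proper coloring in any base.
\end{corollary}

The automatic coloring need not use the least possible number of colors.

Edge colorings are also covered. For a definable graph $\Gamma$ and a finite graph $\Delta$, one can decide whether every coloring of the edges of $\Gamma$ has a monochromatic copy of $\Delta$. Use one vector of dimension $2d$ for each edge of $\Delta$, holding its endpoints in lexicographic order, and let $\varphi$ state that these vectors form a copy of $\Delta$ in $\Gamma$.

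\subsection*{Monadic separability}
Let $R,R'\subseteq(D^d)^m$. A \emph{monadic separator} is a finite union of products $X_1\times\dots\times X_m$ that contains $R$ and is disjoint from $R'$. The sets $X_i\subseteq D^d$ are arbitrary.

\begin{corollary}
For relations $R,R'$ defined in LIA, LRA, or LIRA, it is decidable whether a monadic separator exists. For existential formulas the problem is in $\PSPACE$. If a separator exists, then in any base one can compute a separator whose sets $X_i$ are all automatic.
\end{corollary}

\begin{proof}
Consider the formula $R(\bx_1,\dots,\bx_m)\wedge R'(\bx_1',\dots,\bx_m')$, where the classes of $\sim$ pair each $\bx_i$ with $\bx_i'$. If a separator exists, then coloring by membership in its sets $X_i$ leaves no monochromatic solution. Conversely, if a coloring leaves no monochromatic solution, then the products of color classes that meet $R$ form a separator. For an automatic coloring these products can be computed. Now apply Theorem~\ref{thm:main}.
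\end{proof}

In particular, the separability problem of Barcel\'o, Figueira, and Morvan~\cite{BFM} is decidable for Presburger-definable relations written in base $p$, and the answer does not depend on $p$.

\section{Conclusion and Future Work}\label{sec:conclusion}

We have characterized partition regularity for all formulas of LIA, LRA, and LIRA with vector unknowns, and used the characterization to eliminate Rado quantifiers. A formula is either partition regular, as witnessed by a short scheme, or refuted by a coloring that a finite automaton computes.

Several questions remain. The decision problem for existential formulas is $\NP$-hard, since it is satisfiability when $\sim$ is equality, and we do not know its exact complexity. Our elimination can produce formulas of exponential size, whereas the elimination of Ramsey quantifiers in~\cite{BGLZ} has linear size. We have not implemented it. Finally, we find automatic colorings by enumeration, and the proof gives no explicit bound on the number of colors or states. Good bounds would be a first step towards synthesizing separators in practice.

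\end{document}
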